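\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\textsf{Var}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{High-SNR Capacity of Wiener Phase Noise Channels\\ with Multi-sample Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rectangular pulses are sent over a waveform channel with Wiener phase noise and additive white Gaussian noise, and the receiver takes $L$ integrate-and-dump samples per symbol. The fading created by the filter is kept in the model. The capacity at Signal-to-Noise Ratio (SNR) $P$ is shown to be
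\[
\tfrac12\log\min\{P,L^3\}+\tfrac12\log\min\{\sqrt P,L\}+\log\log(e+P/L^3)+O(1)
\]
uniformly in $P\ge1$ and $1\le L\le\infty$. Hence the best known lower bound on the pre-log is tight for every oversampling rate, and no receiver exceeds the pre-log 3/4. Amplitude modulation is shown to need cubic-root oversampling to reach the pre-log 1/2. If $L$ grows faster than $P^{1/3}$, the capacity is determined up to a vanishing term and is approached by Markov amplitudes. For a receiver that observes the whole waveform, it is $\frac34\log P-\frac14\log(\pi\beta)+c_0+o(1)$ nats per symbol, where $\beta$ is the normalized linewidth and $-0.585<c_0<-0.582$.
\end{abstract}

\section{Introduction}
The phase of a free-running oscillator drifts at random. For lasers, the drift is well described by a Wiener process \cite{FV}. At high SNR it limits the rate more severely than the additive noise does.

Most capacity results concern the \emph{discrete-time} model $Y_k=X_ke^{j\Theta_k}+N_k$, which has one sample per symbol. Lapidoth \cite{Lap} found its high-SNR capacity, whose pre-log is 1/2. Khanzadi et al.\ \cite{Khan} obtained close bounds at finite SNR by using inputs with correlated amplitudes.

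A receiver for the \emph{waveform} channel must filter before it samples, and the filter turns phase drift into fading. For regular non-coherent fading, Lapidoth and Moser \cite{LM} showed that the capacity grows only double-logarithmically. Ghozlan and Kramer \cite{GK} showed that logarithmic growth is possible with $L$ samples per symbol, if $L$ grows with the SNR $P$. Their first theorem states that amplitude modulation achieves the pre-log 1/2 for $L\propto P^{1/3}$, and they ask whether a smaller $L$ would do. Their second theorem gives the pre-log 3/4 for $L\propto\sqrt P$ in an approximate model that omits the fading. For the full model with $L=\lceil P^\alpha\rceil$ and $0<\alpha<1$, Barletta and Kramer \cite{BKlower} showed that the pre-log is at least
\begin{align}
\min\{2\alpha,\ (1+\alpha)/2,\ 3/4\}. \label{eq:prelog}
\end{align}
To our knowledge this is the best result for the full model. The known converses \cite{BKupper,BR17,BR20} apply to the approximate model, whose pre-log is $\min\{(1+\alpha)/2,3/4\}$. Barletta and Rini \cite{BR17} asked whether the full model allows a larger pre-log, and left its pre-log as an open problem.

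We determine the capacity of the full model to within a constant for all $P\ge1$ and all $L$. The result shows that (\ref{eq:prelog}) is exact. For $\alpha<1/3$ it also exceeds the rates of \cite{BKlower} by an unbounded term of order $\log\log P$. We show that the exponent 1/3 in \cite{GK} cannot be lowered. For $L\gg P^{1/3}$ we find the capacity up to $o(1)$, and this includes the waveform channel without any restriction on the receiver.

Several ideas in the proofs come from earlier work. The split into amplitude and phase, the energy detector, and the detection of phase differences at the symbol boundaries are used in \cite{GK,BKlower}. Bounding the phase rate by a Bayesian Fisher information is the method of \cite{BR17}. Amplitudes spread over a logarithmic scale appear in \cite{LM}, and correlated amplitudes in \cite{Khan}. The main new step is to bound the Fisher information of the filtered samples, whose density has no closed form, by perturbing the Wiener path. We then match the best perturbation with a linear filter.

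Sec.~\ref{sec:ct} and Sec.~\ref{sec:dt} define the waveform channel and its sampled version. Sec.~\ref{sec:main} states the theorems. Sec.~\ref{sec:disc} compares them with earlier bounds and lists what remains open, and Sec.~\ref{sec:conc} concludes. The proofs are in the appendices.

\section{Waveform Phase Noise Channel}\label{sec:ct}
We write $j=\sqrt{-1}$, $X^b=(X_1,\ldots,X_b)$ and $\|Z\|_p=(\E|Z|^p)^{1/p}$. Logarithms are natural, and $h$ denotes differential entropy. The letter $c$ denotes a finite positive constant that depends only on the linewidth and may change from line to line.

For a transmitted waveform $X(t)$, the integrated received waveform is
\begin{align}
R(t)=\int_0^tX(s)e^{j\Theta(s)}ds+N(t),\qquad \Theta(t)=\Theta(0)+\sqrt\kappa\,B(t),\qquad\kappa=2\pi\beta .
\end{align}
Here $B$ is a standard Brownian motion, $\Theta(0)$ is uniform on $[-\pi,\pi)$, and $N$ is a circularly-symmetric complex Brownian motion with $\E|N(t)|^2=t$. These three objects and the input are mutually independent. The linewidth $\beta\in(0,\infty)$ is fixed. We have
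\begin{align}
\E\big[e^{j(\Theta(t)-\Theta(s))}\big]=e^{-\kappa|t-s|/2}. \label{eq:acf}
\end{align}

\section{Discrete-time Model}\label{sec:dt}
\subsection{Transmitter}
We measure time in symbol intervals and use rectangular pulses, as in \cite[Sec.~IV]{GK}. Thus $X(t)=X_{\lceil t\rceil}$ for $0<t\le b$. We write $X_m=A_me^{j\Phi_m}$ with $A_m\ge0$ and require
\begin{align}
\frac1b\sum_{m=1}^b\E[A_m^2]\le P. \label{eq:power}
\end{align}
With this normalization $P$ is the SNR.

\subsection{Multi-sample Receiver}
Let $\Delta=1/L$, and let $\av{f}_k$ be the average of a function $f$ over $[(k-1)\Delta,k\Delta]$. The $k$-th sample is
\begin{align}
Y_k=\frac{R(k\Delta)-R((k-1)\Delta)}{\sqrt\Delta}=\sqrt\Delta\,X_{\lceil k/L\rceil}\,e^{j\Theta((k-1)\Delta)}F_k+N_k \label{eq:Y}
\end{align}
where the $N_k$ are independent and identically distributed (i.i.d.) $\mathcal N_{\mathbb C}(0,1)$. The fading and the phase increment of this sample are
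\[
F_k=e^{-j\Theta((k-1)\Delta)}\av{e^{j\Theta}}_k,\qquad W_k=\Theta(k\Delta)-\Theta((k-1)\Delta).
\]
The pairs $(F_k,W_k)$ are i.i.d. Up to scaling, (\ref{eq:Y}) is the full model of \cite{GK,BKlower}. We write $\Y_m$ for the $L$ samples of symbol $m$. By $L=\infty$, or $\Delta=0$, we mean that the receiver observes the path $R$.

\subsection{Information Rates}
As in \cite{GK}, the capacity is
\begin{align}
C(P,L)=\lim_{b\to\infty}\frac1b\sup I(X^b;\Y^b)
\end{align}
where the supremum is over all inputs that satisfy (\ref{eq:power}). The largest rate of amplitude modulation is
\begin{align}
C_A(P,L)=\lim_{b\to\infty}\frac1b\sup I(A^b;\Y^b)
\end{align}
where in addition $\Phi^b$ must be independent of $A^b$.

We make two reductions. First, concatenating independent blocks shows that both suprema are superadditive in $b$. The limits therefore exist and equal the suprema over $b$. The samples for $L=2^i$, $i\ge0$, refine each other and together determine the continuous path $R$. It follows that
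\begin{align}
C(P,\infty)=\lim_{i\to\infty}C(P,2^i). \label{eq:Linf}
\end{align}

Second, rotating $X_m$ has the same effect on the output distribution as rotating $\Y_m$. Let $\tilde X^b$ be $X^b$ with i.i.d.\ uniform rotations applied to its entries, and let $\tilde\Y^b$ be the resulting output. Then $I(\tilde X^b;\tilde\Y^b)\ge I(X^b;\tilde\Y^b\,|\,\text{rotations})=I(X^b;\Y^b)$. So for $C$ we may assume that $\Phi^b$ is i.i.d.\ uniform and independent of $A^b$, and we write
\begin{align}
I(X^b;\Y^b)=I(A^b;\Y^b)+I(\Phi^b;\Y^b|A^b). \label{eq:split}
\end{align}

\section{High-SNR Capacity}\label{sec:main}
Theorem~\ref{th:amp} treats the first term of (\ref{eq:split}). Theorems~\ref{th:gap} and \ref{th:exact} treat the sum.

\begin{theorem}[Amplitude Modulation]\label{th:amp}
For all $P\ge1$ and all integers $L\ge1$,
\begin{align}
\Big|C_A(P,L)-\tfrac12\log\min\{P,L^3\}-\log\log(e+P/L^3)\Big|\le c. \label{eq:amp1}
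\end{align}
If $P\to\infty$ and $\kappa^2P/L^3\to\nu\in[0,\infty)$, then
\begin{align}
-\tfrac12\log\Big(2+\frac\nu{45}\Big)-o(1)\ \le\ C_A(P,L)-\tfrac12\log P\ \le\ -\tfrac12\log2+o(1). \label{eq:amp2}
\end{align}
\end{theorem}
\begin{pf}See Appendix~\ref{app:amp}.\end{pf}

For $L=\lceil P^\alpha\rceil$ the amplitude pre-log is thus $\min\{3\alpha/2,1/2\}$. The choice $L=\lceil(\beta^2P)^{1/3}\rceil$ of \cite[Theorem~1]{GK} has $\nu=4\pi^2$. In that case (\ref{eq:amp2}) places the constant term between $-0.53$ and $-0.34$, whereas the lower bound in \cite{GK} is about $-3.83$.

\begin{theorem}[Capacity Within a Constant]\label{th:gap}
For all $P\ge1$ and $L\in\{1,2,\ldots,\infty\}$,
\begin{align}
\Big|C(P,L)-\tfrac12\log\min\{P,L^3\}-\tfrac12\log\min\{\sqrt P,L\}-\log\log(e+P/L^3)\Big|\le c .
\end{align}
\end{theorem}
\begin{pf}See Appendix~\ref{app:phase}.\end{pf}

Hence the pre-log for $L=\lceil P^\alpha\rceil$ equals (\ref{eq:prelog}) for every $\alpha\ge0$. For $\alpha<1/3$ we have $C=2\alpha\log P+\log\log P+O(1)$.

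To describe the constant term, define
\begin{align}
v(a)=\sqrt{\frac{\kappa^2\Delta^2}{12}+\frac{\kappa}{2a^2}}\,. \label{eq:v}
\end{align}
This turns out to be the asymptotic mean-square error with which a symbol of amplitude $a$ reveals the received phase at one of its ends. For $\zeta\in[0,1]$ and $\lambda>0$, let $r_\zeta(\lambda)$ be the norm of the integral operator on $L^2(0,\infty)$ with the kernel
\begin{align}
\cK_\lambda(u,u')=\frac{e^{-\lambda(u^2+u'^2)/2}}{\sqrt{\omega(u)+\omega(u')}},\qquad\omega(u)=\sqrt{\zeta+\frac{1-\zeta}{u^2}} \label{eq:kernel}
\end{align}
and let $\Gamma(\zeta)=\inf_{\lambda>0}\{\lambda+\log r_\zeta(\lambda)\}$.

\begin{theorem}[Exact Asymptotics]\label{th:exact}
Let $P\to\infty$, and let $L=L(P)\in\{1,2,\ldots,\infty\}$ satisfy $L^3/P\to\infty$ and $\kappa P/(\kappa P+6L^2)\to\zeta$. Then $\Gamma(\zeta)$ is finite and
\begin{align}
C(P,L)=\frac12\log\frac{2P}{e^2\,v(\sqrt P)}+\Gamma(\zeta)+o(1). \label{eq:exact}
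\end{align}
\end{theorem}
\begin{pf}See Appendix~\ref{app:exact}. The rate is approached with i.i.d.\ uniform phases and amplitudes that form a stationary Markov chain.\end{pf}

\begin{corollary}\label{cor}
Let $P\to\infty$. If $L^3/P\to\infty$ and $L^2/P\to0$, then
\begin{align}
C(P,L)=\frac12\log\frac{\sqrt3\,PL}{2e\beta}+o(1). \label{eq:mid}
\end{align}
If $L^2/P\to\infty$, and in particular if $L=\infty$, then
\begin{align}
C(P,L)=\tfrac34\log P-\tfrac14\log(\pi\beta)+c_0+o(1) \label{eq:top}
\end{align}
where $c_0=\frac12\log(2/e^2)+\frac34\log(4e/3)+\log r_0(1)$ satisfies $-0.585<c_0<-0.582$.
\end{corollary}
\begin{pf}See Appendix~\ref{app:exact}.\end{pf}

\section{Discussion}\label{sec:disc}
\begin{enumerate}
\item For $1/3<\alpha<1$, the amplitude rate in \cite{BKlower} is $\frac12\log P-\frac12\log(4\pi e)$. By (\ref{eq:amp2}) with $\nu=0$, the exact value is $\frac12\log(P/2)+o(1)$, which is about 2 bits larger.

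\item For $L=\lceil\sqrt{\pi\beta P}/2\rceil$, the two bounds of \cite[Theorem~2]{GK} for the approximate model add up to (\ref{eq:top}) with about $-5.15$ in place of $c_0$. For the same $L$ and the full model, Theorem~\ref{th:exact} gives a constant above $-0.95$ (see Remark~\ref{rem:iid}). The difference is more than 6 bits per symbol.

\item Theorem~\ref{th:gap} and \cite{BR17} show that the approximate model has the correct pre-log exactly when $\alpha\ge1/3$, and that it is too optimistic otherwise. For every fixed $L$, including the matched filter $L=1$, the capacity is $\log\log P+O(1)$. This confirms the behavior that was suspected for the matched filter in \cite[Sec.~III-B]{GK}.

\item The loss $C(P,\infty)-C(P,L)$ caused by sampling stays bounded if and only if $\sqrt P/L$ stays bounded. It vanishes if $\sqrt P/L\to0$.

\item We do not determine the constant term when $L^3=O(P)$, and we have not evaluated the constant $c$ of Theorem~\ref{th:gap}. The converses are for rectangular pulses and make no claim about other pulses.
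\end{enumerate}

\section{Conclusion}\label{sec:conc}
We found the capacity of the Wiener phase noise channel with rectangular pulses and a multi-sample receiver to within a constant, without approximating the filter. Amplitude modulation saturates at about $P^{1/3}$ samples per symbol, and phase modulation at about $P^{1/2}$. Above the first threshold, the constant term is given by the largest eigenvalue of an explicit integral operator.

\appendices

\section{Amplitude Modulation}\label{app:amp}
We prove Theorem~\ref{th:amp}. The facts that we use about Fisher information, including the notion of a score, are collected in Appendix~\ref{app:fisher}. Throughout the appendices $\epsilon=\kappa\Delta$, and $L$ is finite unless stated otherwise. We write a pair $(F_k,W_k)$ as
\begin{align}
F=1-\epsilon V_3+j\sqrt\epsilon\,V_2,\qquad W=\sqrt\epsilon\,V_1. \label{eq:FV}
\end{align}
By Brownian scaling, $V=(V_1,V_2,V_3)$ is the random vector of Lemma~\ref{lem:mall}.

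\subsection{Upper Bounds}
Let $\Phi^b$ be independent of $A^b$. Reveal $\Phi^b$ and all $\Theta(k\Delta)$ to the receiver. It can then undo the rotation in (\ref{eq:Y}) and form the pairs
\[
\big(\sqrt\Delta\,A_{\lceil k/L\rceil}F_k+N_k',\ W_k\big)
\]
where the rotated noise $N_k'$ is again i.i.d.\ $\mathcal N_{\mathbb C}(0,1)$ and independent of the input and of $\Theta$. The remaining side information $(\Phi^b,\Theta(0))$ is independent of the amplitudes and these pairs. Let $O_m$ be the $L$ pairs of symbol $m$. The channel from $A^b$ to $O^b$ is memoryless, so $I(A^b;\Y^b)\le\sum_mI(A_m;O_m)$.

The Fisher information $J(a)$ of $O_m$ at $A_m=a$ is $L$ times that of one pair. We give two scores for one pair. By (\ref{eq:ibpN}), $2\sqrt\Delta\,\Re[F^*N']$ is a score, and its second moment is at most $2\Delta$. Next, the vector field $\mathbf p(V)=(0,V_2,V_3-1/\epsilon)$ satisfies $\mathbf p\cdot\nabla F=F$ and $\mathbf p\cdot\nabla W=0$. Thus $\partial_a$ acts on functions of the pair as $a^{-1}\mathbf p\cdot\nabla$. By (\ref{eq:ibpV}), $(\mathbf p(V)\cdot\Xi-2)/a$ is a score, and its second moment is at most $c/(a\epsilon)^2$. Therefore
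\begin{align}
J(a)\le c\min\{1,L^3/a^2\}. \label{eq:Ja}
\end{align}

Let $q(o|a)$ be the density of $O_m$. We use a weighted form of Shtarkov's distribution \cite{Sht}. Put $q^*(o)=\sup_{a\ge0}e^{-a^2/P}q(o|a)$ and $Z=\int q^*(o)\,do$. Replacing the true output density by $q^*/Z$ gives an upper bound on mutual information, so
\[
I(A_m;O_m)\le\E\log\frac{q(O_m|A_m)}{q^*(O_m)/Z}\le\frac{\E[A_m^2]}P+\log Z.
\]
Since $e^{-a^2/P}q(o|a)\to0$ as $a\to\infty$, we have $q^*(o)\le\int_0^\infty|\partial_a(e^{-a^2/P}q(o|a))|\,da$. Hence
\[
Z\stackrel{(a)}{\le}1+\int_0^\infty e^{-a^2/P}\sqrt{J(a)}\,da
\stackrel{(b)}{\le}1+c\int_0^{\sqrt P}\min\Big\{1,\frac{L^{3/2}}a\Big\}da
\le c\sqrt{\min\{P,L^3\}}\,\log\Big(e+\frac P{L^3}\Big).
\]
Step $(a)$ uses $\int|\partial_aq|\,do\le\sqrt{J(a)}$. Step $(b)$ uses (\ref{eq:Ja}), whose right side decreases in $a$, on consecutive intervals of length $\sqrt P$. Summing over $m$ and using (\ref{eq:power}) proves the upper bound in (\ref{eq:amp1}).

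For (\ref{eq:amp2}), reveal $\Phi^b$ and the paths $\Theta$ and $R$. The coherent matched filter outputs $A_m+Z_m$, with $Z_m$ i.i.d.\ $\mathcal N(0,1/2)$, are then sufficient. With $\tilde U_m=(A_m+Z_m)/\sqrt P$ we get
\begin{align}
I(A^b;\Y^b)\le h(\tilde U^b)+\frac b2\log\frac P{\pi e}. \label{eq:coh}
\end{align}
For $\lambda,\eta>0$ let $Q(u)=\lambda u^2+\max\{-u,0\}/\eta$. Since $A_m\ge0$,
\begin{align}
\frac1b\sum_m\E\,Q(\tilde U_m)\le\lambda+\frac\lambda{2P}+\frac1{\eta\sqrt P}. \label{eq:Q}
\end{align}
Gibbs' inequality gives $h(\tilde U_m)\le\E\,Q(\tilde U_m)+\log\int_{\mathbb R}e^{-Q}$. Take $\lambda=1/2$, and let $P\to\infty$ and then $\eta\to0$. This yields $h(\tilde U^b)/b\le\frac12\log(\pi e/2)+o(1)$ uniformly in $b$, which proves the upper bound in (\ref{eq:amp2}).

\subsection{Lower Bounds}
We apply the energy detector of \cite{GK} to sums of $n$ consecutive samples.

\begin{lemma}\label{lem:energy}
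Let $1\le n\le L$ and $\delta=n\Delta$. There is a function $\hat S$ of $\Y_m$ such that, for any input sequence with $A_m=a$,
\begin{align}
\E(\hat S-a^2)^2\le c\,(a^4\delta^3+a^2+1/\delta). \label{eq:S}
\end{align}
Fix $\eta\in(0,1)$ and suppose that $P\to\infty$, $P\delta\to\infty$ and $\kappa^2P\delta^3\to\nu<\infty$. Then $\hat A=\max\{\hat S,0\}^{1/2}$ satisfies
\begin{align}
\E(\hat A-a)^2\le\frac12+\frac{\nu a^2}{180P}+o(1)\qquad\text{uniformly for }\eta\le a/\sqrt P\le1/\eta. \label{eq:Ahat}
\end{align}
\end{lemma}
\begin{pf}
Form $M=\lfloor L/n\rfloor$ disjoint groups of $n$ consecutive samples, so that $M\delta\ge\max\{1/2,1-\delta\}$. Let $\bar Y_i$ be the sum over group $i$ divided by $\sqrt n$. The $|\bar Y_i|$ are i.i.d.\ and distributed as $|a\sqrt\delta\,H+N|$. Here $H=|\delta^{-1}\int_0^\delta e^{j\Theta(t)}dt|$, and $N\sim\mathcal N_{\mathbb C}(0,1)$ is independent of $H$. By (\ref{eq:acf}), $\mu=\E[H^2]\ge e^{-\kappa\delta/2}$. Moreover,
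\[
0\le1-H^2\le\frac1{2\delta^2}\int_0^\delta\!\!\int_0^\delta(\Theta(t)-\Theta(s))^2\,dt\,ds
\]
so $\|H^2-\mu\|_4\le c\delta$. Define $\hat S=\sum_i(|\bar Y_i|^2-1)/(M\delta\mu)$. Then $M\delta\mu(\hat S-a^2)$ is a sum of $M$ independent copies of
\[
T=a^2\delta(H^2-\mu)+2a\sqrt\delta\,H\,\Re N+(|N|^2-1).
\]
The three terms are centered and uncorrelated. Therefore
\begin{align}
\E(\hat S-a^2)^2=\frac{a^4\delta\,\Var(H^2)+2a^2\mu+1/\delta}{M\delta\mu^2} \label{eq:varS}
\end{align}
which gives (\ref{eq:S}).

In the regime of (\ref{eq:Ahat}) we have $\|T\|_4=O(a\sqrt\delta)$. The fourth moment of the sum is at most $3M^2\E[T^4]$, so $\|\hat S-a^2\|_4=O(a)$. The inequality $|\max\{1+y,0\}^{1/2}-1-y/2|\le y^2/2$ holds for all real $y$ and gives
\[
\|\hat A-a\|_2\le\frac{\|\hat S-a^2\|_2}{2a}+O(1/a).
\]
Finally, $\Var(H^2)=(1+o(1))\kappa^2\delta^2/45$ as $\delta\to0$ by \cite[Appendix~C]{GK}. Inserting this in (\ref{eq:varS}) proves (\ref{eq:Ahat}).
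\end{pf}

For (\ref{eq:amp2}), take $n=\lceil L/\sqrt P\rceil$. Then $\max\{\Delta,P^{-1/2}\}\le\delta\le\Delta+P^{-1/2}$, so the hypotheses of (\ref{eq:Ahat}) hold. Let $A_m=\sqrt P\,U_m$ with $U_m\in[\eta,1/\eta]$ and $\E[U_m^2]\le1$. We have $h(A^b|\Y^b)\le\sum_mh(A_m-\hat A_m)$, and the Gaussian density maximizes entropy for a given second moment. Thus
\begin{align}
\frac1bI(A^b;\Y^b)\ge\frac1bh(U^b)+\frac12\log\frac P{\pi e(1+\nu/90)}-o(1). \label{eq:amplow}
\end{align}
Choose the $U_m$ i.i.d.\ with a truncated and rescaled half-normal density. Their entropy approaches $\frac12\log(\pi e/2)$ as $\eta\to0$, and the lower bound in (\ref{eq:amp2}) follows.

For (\ref{eq:amp1}), let $\Lambda=\min\{L,P^{1/3}\}$ and $n=\lceil L/\Lambda\rceil$, so that $1/\Lambda\le\delta\le2/\Lambda$. Use i.i.d.\ amplitudes drawn in two steps:
\begin{align}
K\text{ uniform on }\{0,\ldots,\lfloor\log_2(P/\Lambda^3)\rfloor\},\qquad A^2\text{ uniform on }(2^{-K-1}P,\,2^{-K}P]. \label{eq:input}
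\end{align}
Then $\frac1bI(A^b;\Y^b)\ge I(K;\Y_1)+I(A;\Y_1|K)$, where $A=A_1$. Given $K$, put $s=2^{-K}P\ge\Lambda^3$. The right side of (\ref{eq:S}) is at most $cs^2/\Lambda^3$. Hence
\begin{align}
I(A;\Y_1|K)\ge\E\Big[\log\frac s2-\frac12\log\frac{2\pi e\,c\,s^2}{\Lambda^3}\Big]\ge\tfrac12\log\min\{P,L^3\}-c. \label{eq:fine}
\end{align}

It remains to show that the entropy of $K$ given $\Y_1$ is at most $c$. The value $R(1)$ is a function of $\Y_1$. The ratio $|R(1)|/A$ is distributed as $|F+N/A|$, where $F$ is given by (\ref{eq:FV}) with $\epsilon=\kappa$ and $N\sim\mathcal N_{\mathbb C}(0,1)$. Since $A^2\ge1/2$, the positive part of $\log|F+N/A|$ has mean at most $1+\sqrt2$. Moreover,
\[
\E\log|F+N/A|\stackrel{(a)}{\ge}\E\log|F|\ge\E\log|1-\kappa V_3|\stackrel{(b)}{\ge}-c.
\]
Step $(a)$ holds because $\log|\cdot|$ is subharmonic and $N$ is circularly symmetric. Step $(b)$ holds because $V_3$ has a bounded density by Lemma~\ref{lem:mall}. So $\E|\log(|R(1)|/A)|\le c$, and $\hat K=\lfloor\log_2(P/|R(1)|^2)\rfloor$ satisfies $\E|K-\hat K|\le c$. An integer random variable with bounded first absolute moment has bounded entropy. Thus $I(K;\Y_1)\ge\log\log(e+P/L^3)-c$. Together with (\ref{eq:fine}), this completes the proof of Theorem~\ref{th:amp}.

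\begin{remark}
The fading changes each sample by a relative amount of order $1/L$, and averaging $L$ samples reduces this to $L^{-3/2}$. The bound (\ref{eq:Ja}) says that no estimator does better. Each octave of amplitudes above $L^{3/2}$ therefore holds about $L^{3/2}$ distinguishable levels, and the choice of the octave gives the $\log\log$ term.
\end{remark}

\section{Phase Modulation}\label{app:phase}
We bound the second term of (\ref{eq:split}) and prove Theorem~\ref{th:gap}. Let $D_1=\Phi_1$ and $D_m=\Phi_m-\Phi_{m-1}$ modulo $2\pi$. The $D_m$ are i.i.d.\ uniform and independent of $A^b$. Let $D_{\setminus m}$ denote all of them except $D_m$. By independence,
\begin{align}
\sum_{m=2}^bI(D_m;\Y^b|A^b)\le I(\Phi^b;\Y^b|A^b)\le\sum_{m=2}^bI(D_m;\Y^b|A^b,D_{\setminus m}). \label{eq:sandwich}
\end{align}
The term $m=1$ is absent on the right because $D_1$ rotates all symbols and is masked by $\Theta(0)$.

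\subsection{Lower Bound}
\begin{lemma}\label{lem:plow}
Suppose that the amplitudes are positive, and let $\bar v=v(A_{m-1})+v(A_m)$ for some $m\ge2$. Then
\[
I(D_m;\Y^b|A^b)\ge\tfrac12\log(2\pi/e)-\E\log\big(\sqrt{\bar v}+c\,\bar v\big).
\]
\end{lemma}
\begin{pf}
Fix the input. By the Gaussian entropy bound, it suffices to estimate $D_m$ from $(\Y^b,A^b)$ with a root-mean-square error, modulo $2\pi$, of at most $\sqrt{\bar v}+c\bar v$. This is trivial if $\bar v\ge\kappa$, so assume that $\bar v<\kappa$.

Take $v,\tau,s,w_k,g$ from Lemma~\ref{lem:filter} with $a=A_m$, and note that $\tau<1$. Put $\theta(t)=\Theta(m-1+t)-\Theta(m-1)$. Since $-g'=w_k/\Delta$ on the $k$-th sample interval,
\[
Z_+=\frac1{a\sqrt\Delta}\sum_{k=1}^Lw_kY_{(m-1)L+k}=e^{j(\Phi_m+\Theta(m-1))}(1+\xi),\qquad 1+\xi=-\int_0^1g'e^{j\theta}dt+N'
\]
where $N'\sim\mathcal N_{\mathbb C}(0,2s\sum_{k\le L}w_k^2)$ is independent of $\Theta$. Integration by parts gives
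\[
\xi=j\int_0^1(g(t)-g(1))\,d\theta(t)+N'+\xi_0,\qquad\xi_0=-g(1)-\int_0^1g'\,(e^{j\theta}-1-j\theta)\,dt .
\]
We use (\ref{eq:decay}), $|e^{j\theta}-1-j\theta|\le\theta^2/2$ and $\|\theta(t)^2\|_4\le ct$. They yield $|g(1)|\le c\tau$ and $\|\xi_0\|_4\le c\tau$. By (\ref{eq:primal}) we then have $\|\xi\|_4\le c\sqrt\tau$, and the centered Gaussian variable $\ell_+=\Im[\xi-\xi_0]$ satisfies $\|\ell_+\|_2\le\sqrt v+c\tau$.

For every complex $\xi\ne-1$, the principal argument satisfies $|\arg(1+\xi)-\Im\xi|\le c|\xi|^2$. This follows from Taylor's theorem for $|\xi|\le1/2$ and from $|\arg|\le\pi$ otherwise. Hence $\|\arg(1+\xi)-\ell_+\|_2\le c\tau$.

Repeat the construction backward in time from $t=m-1$, using symbol $m-1$, to obtain $Z_-$ and $\ell_-$. The variables $\ell_+$ and $\ell_-$ are independent. Modulo $2\pi$, the error $\arg Z_+-\arg Z_--D_m$ equals $\ell_+-\ell_-$ plus a term of $L^2$ norm at most $c\bar v$. Since $\|\ell_+-\ell_-\|_2\le\sqrt{\bar v}+c\bar v$, the claim follows.
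\end{pf}

\subsection{Upper Bound}
For a real Lipschitz function $f$ on $[0,1]$, define the non-negative quadratic form
\begin{align}
\cJ(f,a)=\frac1\kappa\int_0^1f'(t)^2dt+2a^2\Delta\sum_{k=1}^L\E\big|\av{fe^{j\Theta}}_k\big|^2. \label{eq:cJ}
\end{align}
Call $f$ \emph{admissible} if $f(0)=1$ and $f(1)=0$.

\begin{lemma}\label{lem:pup}
Fix $m\ge2$, $A^b=a^b$ and $D_{\setminus m}$. Let $J_m$ be the supremum over $d$ of the Fisher information of $\Y^b$ at $D_m=d$. For all admissible $f_-$ and $f_+$,
\begin{align}
J_m\le\left(\frac1{\cJ(f_-,a_{m-1})}+\frac1{\cJ(f_+,a_m)}\right)^{-1}. \label{eq:J1}
\end{align}
Moreover,
\begin{align}
J_m\le c\min\{1+a_m,\ L\}. \label{eq:J2}
\end{align}
\end{lemma}
\begin{pf}
The parameter $d$ adds $d\cdot1\{t>m-1\}$ to the phase of the signal. Let $\mu_-+\mu_+=1$. For $0<t\le1$ put $f(m-1+t)=\mu_+f_+(t)$ and $f(m-1-t)=-\mu_-f_-(t)$. Put $f(m-1)=-\mu_-$, and $f=0$ elsewhere. Then $\psi(t)=1\{t>m-1\}-f(t)$ is Lipschitz, and $\psi(0)=0$.

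The derivative of $\Y^b$ with respect to $d$ is a sum of two parts. The first is the derivative under the shift of $\Theta$ in the direction $\psi$. The second is the vector with entries $y_k=j\sqrt\Delta\,X_{\lceil k/L\rceil}\av{fe^{j\Theta}}_k$, which does not depend on the additive noise. By (\ref{eq:ibpN}) and (\ref{eq:ibpB}),
\[
S=\frac1{\sqrt\kappa}\int\psi'\,dB+2\,\Re\sum_ky_k^*N_k
\]
is a score. Its two terms are uncorrelated, and (\ref{eq:acf}) is invariant under time shifts and time reversal. So $\E[S^2]=\mu_-^2\cJ(f_-,a_{m-1})+\mu_+^2\cJ(f_+,a_m)$. Minimizing over $\mu_\pm$ gives (\ref{eq:J1}).

The second term of (\ref{eq:cJ}) is at most $2a^2\int f^2$. The choice $f_+(t)=\max\{1-(1+a_m)t,0\}$ therefore gives $J_m\le\cJ(f_+,a_m)\le c(1+a_m)$.

To show that $J_m\le cL$, let $(F,W)$ and $V$ belong to the first sample of symbol $m$. Condition on $\Theta(0)$, on the additive noise, and on the pairs $(F_k,W_k)$ of all other samples. Then $\Y^b$ depends on $(d,V)$ only through $(e^{jd}F,\ d+W)$. The vector field
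\[
\mathbf p(V)=\epsilon^{-1/2}(1,\ 1-\epsilon V_3,\ V_2)
\]
has zero divergence, and by (\ref{eq:FV}) it satisfies $\mathbf p\cdot\nabla F=jF$ and $\mathbf p\cdot\nabla W=1$. Thus $\partial_d$ acts on functions of $\Y^b$ as $\mathbf p\cdot\nabla$. By (\ref{eq:ibpV}), $\mathbf p(V)\cdot\Xi$ is a score, and its second moment is at most $c/\epsilon\le cL$.
\end{pf}

\subsection{Proof of Theorem~\ref{th:gap}}
By (\ref{eq:Linf}) it suffices to treat finite $L$. Combine (\ref{eq:sandwich}), (\ref{eq:J2}) and Lemma~\ref{lem:circle} with $\sigma=1$. Jensen's inequality and (\ref{eq:power}) give
\[
\frac1bI(\Phi^b;\Y^b|A^b)\le c+\frac1{2b}\sum_m\E\log\min\{1+A_m,L\}\le c+\tfrac12\log\min\{\sqrt P,L\}.
\]
With (\ref{eq:split}) and (\ref{eq:amp1}), this proves the upper bound.

The input (\ref{eq:input}) achieves the lower bound in (\ref{eq:amp1}) and has $A_m^2\ge\min\{P,L^3\}/2$. Hence $v(A_m)\le c/\min\{\sqrt P,L\}$. By Lemma~\ref{lem:plow} and (\ref{eq:sandwich}), uniform phases add a rate of at least $\frac12\log\min\{\sqrt P,L\}-c$. This proves the lower bound.

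\section{Joint Amplitude and Phase Modulation}\label{app:exact}
We prove Theorem~\ref{th:exact} and Corollary~\ref{cor}. By (\ref{eq:Linf}), the value $L=\infty$ can be replaced by a finite $L\ge P$ that changes both sides of (\ref{eq:exact}) by $o(1)$. So let $L$ be finite. Write
\[
v_0=v(\sqrt P),\qquad U_m=A_m/\sqrt P,\qquad G(u,u')=-\tfrac12\log(\omega(u)+\omega(u')).
\]
Fix $\eta\in(0,1/2]$ and let $I_\eta=[\eta,1/\eta]$. The hypotheses give $v_0\to0$ and
\begin{align}
v(\sqrt P\,u)=(1+o(1))\,v_0\,\omega(u)\qquad\text{uniformly for }u\in I_\eta. \label{eq:vscale}
\end{align}
Since $\omega(u)\ge\min\{1,1/u\}$, we have $e^{G(u,u')}\le\max\{1,u\}^{1/2}$. So $\cK_\lambda$ is square integrable for $\lambda>0$, and $\Gamma(\zeta)<\infty$. The $o(1)$ terms below do not depend on $b$ or on the input.

\subsection{Upper Bound}
Let $a\in\sqrt P\,I_\eta$, and take $f$, $v$ and $\tau$ from Lemma~\ref{lem:filter}. By (\ref{eq:acf}), $\E|\av{fe^{j\Theta}}_k|^2\le\av f_k^2+\frac{\kappa\Delta}2\av{f^2}_k$. Hence (\ref{eq:dual}) and (\ref{eq:decay}) give
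\[
\cJ(f,a)\le\frac1v+\kappa a^2\Delta\int_0^\infty f^2dt\le\frac{1+c\,a^2\Delta v^2}v\le\frac{1+c\,(a^2\Delta^3+\Delta)}v=\frac{1+o(1)}v
\]
where the last step uses $L^3/P\to\infty$. The function $f_a(t)=f(t)-f(1)t$ is admissible. Since $\sqrt{\cJ(\cdot,a)}$ is a seminorm, the correction changes $\sqrt{\cJ}$ by at most $c(1+a)e^{-1/(4\tau)}$. This tends to zero because $\tau=O(P^{-1/3})$. Thus
\begin{align}
\cJ(f_a,a)\le(1+o(1))/v(a)\qquad\text{uniformly for }a\in\sqrt P\,I_\eta. \label{eq:fa}
\end{align}

For real $u$, let $\hat u$ be the point of $I_\eta$ nearest to $u$. The function $G_\eta(u,u')=G(\hat u,\hat u')$ is bounded and Lipschitz on $\mathbb R^2$. For an arbitrary amplitude $\sqrt P\,u$ we use $f_a$ with $a=\sqrt P\,\hat u$. By (\ref{eq:cJ}),
\[
\cJ(f_a,\sqrt P\,u)\le\max\{1,u^2/\hat u^2\}\,\cJ(f_a,a)\le(1+\eta^2u^2)\,\cJ(f_a,a).
\]
Now (\ref{eq:J1}), (\ref{eq:vscale}) and (\ref{eq:fa}) imply, for fixed $\sigma>0$,
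\[
J_m+\sigma^{-2}\le(1+o(1))\,\big(1+\eta^2U_{m-1}^2+\eta^2U_m^2\big)\,e^{2G_\eta(U_{m-1},U_m)}/v_0 .
\]
The term $\sigma^{-2}$ is absorbed because $v_0\to0$. By Lemma~\ref{lem:circle}, (\ref{eq:sandwich}) and (\ref{eq:power}), for large $P$,
\begin{align}
\frac1bI(\Phi^b;\Y^b|A^b)\le\frac12\log\frac{2\pi}{e\,v_0}+\frac1b\sum_{m=2}^b\E\,G_\eta(U_{m-1},U_m)+\eta^2+\gamma(\sigma)+o(1). \label{eq:phaseup}
\end{align}
Since $G_\eta$ is Lipschitz, we may replace each $U_m$ here by $\tilde U_m$ from (\ref{eq:coh}) at a cost of $o(1)$.

Fix $\lambda>0$ and let $Q$ be as in (\ref{eq:Q}). Let $\cK^\eta$ be the operator on $L^2(\mathbb R)$ with the kernel $\exp(G_\eta(u,u')-Q(u)/2-Q(u')/2)$. Gibbs' inequality on $\mathbb R^b$ gives
\begin{align}
h(\tilde U^b)+\sum_{m=2}^b\E\,G_\eta(\tilde U_{m-1},\tilde U_m)-\sum_{m=1}^b\E\,Q(\tilde U_m)
&\le\log\int_{\mathbb R}e^{-Q/2}\,(\cK^\eta)^{b-1}e^{-Q/2}\,du\nonumber\\
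&\le(b-1)\log\|\cK^\eta\|+\log\int_{\mathbb R}e^{-Q}du. \label{eq:gibbs}
\end{align}
Combine (\ref{eq:split}), (\ref{eq:coh}), (\ref{eq:Q}), (\ref{eq:phaseup}) and (\ref{eq:gibbs}), and let $b\to\infty$. We obtain
\[
C(P,L)\le\frac12\log\frac{2P}{e^2v_0}+\lambda+\log\|\cK^\eta\|+\eta^2+\gamma(\sigma)+o(1).
\]
As $\eta\to0$, the kernel of $\cK^\eta$ converges almost everywhere to $\cK_\lambda$, extended by zero outside $(0,\infty)^2$. It is dominated by the square-integrable function $(1+|u|)^{1/2}e^{-\lambda(u^2+u'^2)/2}$. The convergence therefore holds in Hilbert--Schmidt norm, and $\|\cK^\eta\|\to r_\zeta(\lambda)$. Let $P\to\infty$, then $\sigma\to0$ and $\eta\to0$, and minimize over $\lambda$. This proves the upper bound in (\ref{eq:exact}).

\subsection{Lower Bound}
We use the standard Markov chain associated with a transfer operator. For any real $\lambda$, let $r^\eta(\lambda)$ be the norm of the operator on $L^2(I_\eta)$ with the kernel (\ref{eq:kernel}). This kernel is symmetric, continuous and strictly positive. By Jentzsch's theorem \cite{Jen}, $r^\eta(\lambda)$ is a simple eigenvalue with a continuous positive eigenfunction $\chi$ of unit norm. Let $\{U_m\}$ be the stationary Markov chain on $I_\eta$ whose consecutive pairs have the density $\chi(u)\cK_\lambda(u,u')\chi(u')/r^\eta(\lambda)$. Its marginal density is $\chi^2$, and taking the logarithm of the transition density gives
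\begin{align}
h(U_2|U_1)+\E\,G(U_1,U_2)=\log r^\eta(\lambda)+\lambda\,\E[U_1^2]. \label{eq:chain}
\end{align}
First-order perturbation of a simple eigenvalue \cite{Kato} gives $\frac d{d\lambda}r^\eta=\iint\chi\,(\partial_\lambda\cK_\lambda)\,\chi$, that is, $\frac d{d\lambda}\log r^\eta(\lambda)=-\E[U_1^2]$.

Testing the operator with the indicators of $[1/2,3/4]$ and $[3/2,2]$ shows that $\lambda+\log r^\eta(\lambda)\to\infty$ as $|\lambda|\to\infty$, uniformly in $\eta\le1/2$. So this function attains a finite minimum $\Gamma_\eta\le\Gamma(\zeta)$ at some $\lambda_\eta$, and the $\lambda_\eta$ are bounded. In particular $\Gamma(\zeta)>-\infty$. At $\lambda_\eta$ the derivative vanishes, so $\E[U_1^2]=1$ and (\ref{eq:chain}) equals $\Gamma_\eta$.

Use this chain for the amplitudes, together with i.i.d.\ uniform phases. Apply (\ref{eq:amplow}) with $\nu=0$ to the first term of (\ref{eq:split}). Apply (\ref{eq:sandwich}), Lemma~\ref{lem:plow} and (\ref{eq:vscale}) to the second. The result is
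\[
C(P,L)\ge\frac12\log\frac{2P}{e^2v_0}+\Gamma_\eta-o(1).
\]
It remains to show that $\sup_\eta\Gamma_\eta\ge\Gamma(\zeta)$. Let $\lambda_*$ be a limit point of $\lambda_\eta$ as $\eta\to0$. The norm $r^\eta$ increases as $\eta$ decreases, so
\[
\sup_\eta\Gamma_\eta\ge\lambda_*+\log r^{\eta'}(\lambda_*)\qquad\text{for every }\eta'\in(0,1/2].
\]
If $\lambda_*\le0$, the kernel is at least $1/\sqrt2$ on $[1,\infty)^2$ and the right side is unbounded as $\eta'\to0$. This contradicts $\Gamma_\eta\le\Gamma(\zeta)$. Hence $\lambda_*>0$, and the right side tends to $\lambda_*+\log r_\zeta(\lambda_*)\ge\Gamma(\zeta)$. Theorem~\ref{th:exact} follows.

\subsection{Proof of Corollary~\ref{cor}}
In the first case $\zeta=1$ and $v_0\sim\kappa/(\sqrt{12}\,L)$. The kernel has rank one, and $r_1(\lambda)=\sqrt{\pi/(8\lambda)}$. The best $\lambda$ is $1/2$, so $\Gamma(1)=\frac12\log(\pi e/4)$. This gives (\ref{eq:mid}).

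In the second case $\zeta=0$ and $v_0\sim\sqrt{\pi\beta/P}$. Rescaling $u$ gives $r_0(\lambda)=\lambda^{-3/4}r_0(1)$. The best $\lambda$ is $3/4$, which gives (\ref{eq:top}). To bound $r=r_0(1)$, note that
\[
\cK_1(u,u')=e^{-(u^2+u'^2)/2}\sqrt{\frac{uu'}{u+u'}}
\]
is positive semidefinite, because $(u+u')^{-1/2}=\int_0^\infty(\pi t)^{-1/2}e^{-t(u+u')}dt$. The sum $t_1$ of its eigenvalues and the sum $t_2$ of their squares are
\[
t_1=\int_0^\infty e^{-u^2}\sqrt{u/2}\,du=0.433250\ldots,\qquad
t_2=\iint\cK_1^2=\frac{\sqrt\pi}4\Big(1-\frac{\log(1+\sqrt2)}{\sqrt2}\Big)\approx0.166954
\]
where $t_2$ is evaluated in polar coordinates. We have $r\ge t_2/t_1>t_1/2$ and $r^2\le t_2\le r^2+(t_1-r)^2$. Therefore
\[
0.4078<\tfrac12\Big(t_1+\sqrt{2t_2-t_1^2}\Big)\le r\le\sqrt{t_2}<0.4087
\]
and the bounds on $c_0$ follow.

\begin{remark}\label{rem:iid}
Let $U$ and $U'$ be i.i.d.\ with the Rayleigh density $p(u)=2ue^{-u^2}$. Testing the operator with $\sqrt p$ and using Jensen's inequality gives $\Gamma(\zeta)\ge h(U)+\E\,G(U,U')$. Here $h(U)=0.595\ldots$ and $\E[1/U]=\sqrt\pi$. For $L=\lceil\sqrt{\pi\beta P}/2\rceil$ we have $v(\sqrt P\,u)\sim\sqrt{\pi\beta/P}\,\sqrt{4/3+u^{-2}}$. The constant that replaces $c_0$ in (\ref{eq:top}) is then at least
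\[
\tfrac12\log(2/e^2)+h(U)-\tfrac12\log\big(2\sqrt{4/3}+2\sqrt\pi\big)>-0.95 .
\]
\end{remark}

\section{Supporting Lemmas on Fisher Information}\label{app:fisher}
For an observation $O$ with density $q(o|t)$, the Fisher information is $J(t)=\int(\partial_tq)^2/q\,do$. Every family in this paper is a mixture of Gaussian densities, possibly joined with a side observation whose law does not depend on $t$. The means and their $t$-derivatives are locally bounded, uniformly over the mixture. We may therefore differentiate under integral signs, and $\int\partial_tq\,do=0$.

We call a square-integrable random variable $S$ a \emph{score} at $t$ if $\partial_t\E[\varphi(O)]=\E[\varphi(O)S]$ for all smooth $\varphi$ with compact support. In that case $\partial_tq/q=\E[S|O]$, so $J(t)\le\E[S^2]$.

We use two classical Gaussian integration-by-parts formulas. Let $\partial_y$ be the derivative under a shift of the noise samples in a bounded direction $(y_k)$ that is independent of them. Let $\partial_\psi$ be the derivative under a shift of $\Theta$ in a deterministic Lipschitz direction $\psi$ with $\psi(0)=0$. Then
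\begin{align}
\E[\partial_y\varphi(O)]&=\E\Big[\varphi(O)\cdot2\,\Re\sum_ky_k^*N_k\Big], \label{eq:ibpN}\\
\E[\partial_\psi\varphi(O)]&=\E\Big[\varphi(O)\cdot\kappa^{-1/2}\int\psi'\,dB\Big]. \label{eq:ibpB}
\end{align}
The second formula is the derivative of the Cameron--Martin formula.

\begin{lemma}\label{lem:circle}
Let $D$ be uniform on $[-\pi,\pi)$. Let $q(o|d)$ be $2\pi$-periodic in $d$, with Fisher information at most $J$. Then, for every $\sigma>0$,
\[
I(D;O)\le\frac12\log\Big(\frac{2\pi}e\,(J+\sigma^{-2})\Big)+\gamma(\sigma)
\]
where $\gamma(\sigma)$ is finite, depends only on $\sigma$, and tends to zero as $\sigma\to0$.
\end{lemma}
\begin{pf}
Efroimovich's inequality \cite{Efr} (see also \cite{ALPC}) states the following. If a real parameter $T$ has a smooth density $p$ and $\int\partial_tq\,do=0$, then
\[
h(T|O)\ge\frac12\log\frac{2\pi e}{\E J(T)+\int p'^2/p}.
\]
Apply it to the input $T=D+\sigma Z$, where $Z$ is an independent standard Gaussian variable. Then $\int p'^2/p\le\sigma^{-2}$. Since $T$ is uniform modulo $2\pi$, this input gives the same mutual information as $D$. The bound follows with $\gamma(\sigma)=h(T)-\log2\pi$. As $\sigma\to0$, the density $p$ converges almost everywhere to the uniform density. It is at most $1/(2\pi)$ and has uniformly Gaussian tails, so $\gamma(\sigma)\to0$ by dominated convergence.
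\end{pf}

\begin{lemma}\label{lem:mall}
For $0<\epsilon\le\kappa$, let $\mathsf c(x)=\cos(\sqrt\epsilon\,x)$, $\mathsf s(x)=\sin(\sqrt\epsilon\,x)/\sqrt\epsilon$ and
\[
V=\Big(B(1),\ \int_0^1\mathsf s(B(t))\,dt,\ \frac1\epsilon\int_0^1\big(1-\mathsf c(B(t))\big)dt\Big).
\]
There is a random vector $\Xi$, a function of $B$, such that $\|V_i\|_4+\|\Xi_i\|_4\le c$ for $i=1,2,3$, uniformly in $\epsilon$, and
\begin{align}
\E[\mathbf p(V)\cdot\nabla\varphi(V)]=\E\big[\varphi(V)\,(\mathbf p(V)\cdot\Xi-\operatorname{div}\mathbf p)\big] \label{eq:ibpV}
\end{align}
for every affine vector field $\mathbf p$ and every bounded smooth $\varphi$ with bounded derivatives. Moreover, $V_3$ has a density bounded by $c$.
\end{lemma}
\begin{pf}
We use two results of the Malliavin calculus. Let $\mathsf D$ be the Malliavin derivative, and let $\Sigma_{il}=\int_0^1\mathsf D_tV_i\,\mathsf D_tV_l\,dt$. First, suppose that the $V_i$ are in $\mathbb D^\infty$ and that $1/\det\Sigma$ has all moments. Then
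\begin{align}
\E[\partial_i\varphi(V)]=\E[\varphi(V)\,\Xi_i] \label{eq:nual}
\end{align}
for all smooth $\varphi$ that grow at most polynomially together with their derivatives, where $\Xi_i$ is the Skorokhod integral of $\sum_l(\Sigma^{-1})_{il}\mathsf DV_l$ \cite[Prop.~2.1.4]{Nua}. Second, the Skorokhod integral is a bounded operator from $\mathbb D^{1,4}(L^2[0,1])$ to $L^4$ \cite[Sec.~1.5]{Nua}.

We have $\mathsf D(\Sigma^{-1})=-\Sigma^{-1}(\mathsf D\Sigma)\Sigma^{-1}$. By H\"older's inequality, it is thus enough to bound all moments of $V$, $\mathsf DV$, $\mathsf D^2V$ and $1/\lambda_{\min}(\Sigma)$ uniformly in $\epsilon$. The derivatives are
\[
\mathsf D_tV=\Big(1,\ \int_t^1\mathsf c(B),\ \int_t^1\mathsf s(B)\Big),\qquad
\mathsf D^2_{t,t'}V=\Big(0,\ -\epsilon\int_{\max\{t,t'\}}^1\mathsf s(B),\ \int_{\max\{t,t'\}}^1\mathsf c(B)\Big)
\]
and the higher derivatives are bounded. The bounds on $V$, $\mathsf DV$ and $\mathsf D^2V$ follow from $|\mathsf c|\le1$, $|\mathsf s(x)|\le|x|$ and $0\le1-\mathsf c(x)\le\epsilon x^2/2$.

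For $\lambda_{\min}$ we use an interpolation argument of the kind that is customary in proofs of H\"ormander's theorem. There is a (random) unit vector $z$ such that $\lambda_{\min}=\int_0^1k(t)^2dt$, where
\[
k(t)=z_1+\int_t^1\big(z_2\,\mathsf c(B)+z_3\,\mathsf s(B)\big).
\]
Let $\mathsf M$ be the H\"older seminorm of $B$ of order $1/3$ on $[0,1]$, which has all moments. The same seminorm of $k'$ is at most $c\mathsf M$. Let $I\subset[0,1]$ be an interval of length $l$ that contains $t$. On $I$, the function $k$ differs from its tangent at $t$ by at most $c\mathsf Ml^{4/3}$. Every affine function $k_0$ satisfies $|k_0(t)|+l|k_0'|\le c\,(l^{-1}\int_Ik_0^2)^{1/2}$. Applying this to the tangent gives
\[
\sup|k|+\sup|k'|\le c\,\big(l^{-3/2}\lambda_{\min}^{1/2}+\mathsf M\,l^{1/3}\big),\qquad0<l\le1.
\]
Suppose that $\lambda_{\min}\le y^{20}$ and $\mathsf M\le1/y$, where $y>0$ is below a threshold that depends only on $\kappa$. With $l=y^6$ the right side is at most $cy$. Then $|z_1|=|k(1)|\le cy$ and $|z_2|=|k'(0)|\le cy$. Hence $|z_3|\ge1/2$ and $\sup|\mathsf s(B)|\le cy$. Now $|\mathsf s(x)|\ge2|x|/\pi$ for $|x|\le\pi/(2\sqrt\kappa)$, and $B$ is continuous with $B(0)=0$. It follows that $\sup|B|\le cy$. We conclude that
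\[
\Pr[\lambda_{\min}\le y^{20}]\le\Pr[\mathsf M>1/y]+\Pr\Big[\sup_{[0,1]}|B|\le cy\Big].
\]
The right side does not depend on $\epsilon$ and decays faster than every power of $y$. This bounds all moments of $1/\lambda_{\min}$.

Applying (\ref{eq:nual}) to $p_i\varphi$ and summing over $i$ gives (\ref{eq:ibpV}). For functions of $V_3$ alone, (\ref{eq:nual}) gives $|\E\,\varphi'(V_3)|\le\|\Xi_3\|_1\sup|\varphi|$. Letting $\varphi'$ approach the indicator of an interval bounds the density of $V_3$ by $\|\Xi_3\|_1$.
\end{pf}

\section{Supporting Lemma on the Phase Filter}\label{app:filter}
The next lemma supplies the receive filter $g$ for the lower bound and the perturbation $f$ for the upper bound. The two bounds meet because the right sides of (\ref{eq:primal}) and (\ref{eq:dual}) are reciprocal.

\begin{lemma}\label{lem:filter}
For $a>0$, let $v=v(a)$ and
\[
\tau=\frac v\kappa,\qquad s=\frac1{2a^2\Delta},\qquad x=\frac\Delta{2\tau},\qquad\rho=\frac{1-x}{1+x},\qquad w_k=(1-\rho)\rho^{k-1}
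\]
with $\rho^0=1$. Let $g$ be the piecewise linear function on $[0,\infty)$ with $g(k\Delta)=\rho^k$, and let $f(t)=\tau^{-1}\int_t^\infty g$. Then $f(0)=1$ and
\begin{align}
\kappa\int_0^\infty g^2dt+s\sum_{k\ge1}w_k^2&=v, \label{eq:primal}\\
\frac1\kappa\int_0^\infty f'^2dt+\frac1s\sum_{k\ge1}\av f_k^2&=\frac1v, \label{eq:dual}\\
|g(t)|+\tau|g'(t)|+|f(t)|&\le c\,e^{-t/(4\tau)}. \label{eq:decay}
\end{align}
\end{lemma}
\begin{pf}
By (\ref{eq:v}), $v^2=\kappa\Delta(\kappa\Delta/12+s)$. Hence $0<x<\sqrt3$ and $\kappa\Delta s/v^2=1-x^2/3$. For $x\le1$ we have $0\le\rho\le e^{-x}$, and for $x>1$ we have $|\rho|<2-\sqrt3<e^{-\sqrt3/2}$. In both cases $|\rho|\le e^{-x/2}=e^{-\Delta/(4\tau)}$. On the $k$-th sample interval, $|g|\le|\rho|^{k-1}$ and $|g'|=|w_k|/\Delta\le|\rho|^{k-1}/\tau$. These bounds give (\ref{eq:decay}).

Summing geometric series yields
\[
\int_0^\infty g\,dt=\frac\Delta{2x}=\tau,\qquad
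\int_0^\infty g^2dt=\frac{\Delta(1+\rho+\rho^2)}{3(1-\rho^2)}=\Delta\Big(\frac1{4x}+\frac x{12}\Big),\qquad
\sum_kw_k^2=x.
\]
Thus $f(0)=1$, and the left side of (\ref{eq:primal}) is $\kappa\Delta/(4x)+(\kappa\Delta/12+s)x=v/2+v/2$.

Next, $f(t+\Delta)=\rho f(t)$ and
\[
\av f_1=1-2x\Big(\frac12-\frac{1-\rho}6\Big)=\frac{1-x^2/3}{1+x}=\frac{sw_1}v .
\]
So $\av f_k=sw_k/v$ for all $k$. Since also $f'=-\kappa g/v$, the left side of (\ref{eq:dual}) is the left side of (\ref{eq:primal}) divided by $v^2$.
\end{pf}

\end{document}
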